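\documentclass{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sharp bounds on zeros]{Sharp second order bounds on the zeros of orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give non-asymptotic upper and lower bounds on the largest zeros of the polynomials defined by $p_{k+1}=xp_k-c_kp_{k-1}$, where $\{c_k\}$ is an arbitrary increasing sequence. The constants at the second order term are best possible. In particular, the constant $2^{-2/3}$ in a bound of Krasikov is replaced by the Airy constant $2.338\ldots$, under half of his hypothesis. We also find a necessary and sufficient condition for the largest zeros to follow the zeros of the Airy function. For nondecreasing $c_k$ it gives a converse to the theorem of M\'at\'e, Nevai and Totik.
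\end{abstract}

\maketitle

\section{Introduction}

Consider the monic orthogonal polynomials defined by $p_{-1}=0$, $p_0=1$ and
\begin{equation}\label{rec}
p_{k+1}(x)=(x-a_k)p_k(x)-c_kp_{k-1}(x),\qquad c_k>0 ,
\end{equation}
and denote by $z_{1k}>z_{2k}>\dots>z_{kk}$ the zeros of $p_k$. Our aim is to estimate the largest zeros from the coefficients of (\ref{rec}), for every $k$ and without loss in the second order term. Unless stated otherwise the polynomials are symmetric, that is $a_k\equiv0$.

First order bounds, such as $z_{1k}<2\sqrt{c_{k-1}}$ for nondecreasing $c_k$, follow from the Rayleigh quotient \cite{freud,leven} or from chain sequences \cite{ismail}. The second order term involves the zeros $\alpha_1=2.3381\ldots<\alpha_2<\cdots$ of $\mathrm{Ai}(-t)$. M\'at\'e, Nevai and Totik \cite{mnt1,mnt2} proved that if $c,\delta>0$ and
\begin{equation}\label{mnthyp}
c_k=c^2k^{2\delta}\bigl(1+o(k^{-2/3})\bigr),
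\end{equation}
then for every fixed $j$
\begin{equation}\label{mnt}
z_{jk}=ck^{\delta}\bigl(2-\alpha_j(2\delta/k)^{2/3}+o(k^{-2/3})\bigr).
\end{equation}
Some further particular families are treated in \cite{chen}. For the Hermite and Laguerre polynomials, inequalities with the constants $\alpha_j$ follow from the differential equation \cite[\S6.32]{szego}.

For general recurrences the best non-asymptotic result known to us is due to Krasikov \cite{k1}, who derived it from a Tur\'an type inequality. Put\footnote{This is the definition used in the proofs of \cite{k1}; the theorem there is printed with $d_i=1-c_{i-1}/c_i$. We prove Theorem \ref{th2} and Lemma \ref{better} for both definitions.} $d_i=c_i/c_{i-1}-1$. He showed that if $d_i\ge0$ and
\begin{equation}\label{khyp}
\frac{d_i}{2(1+d_i)}<d_{i+1}<\varphi(d_i),\qquad \varphi(d)=\frac{d(1+2\sqrt d+2d)}{1+d},
\end{equation}
for all $i$, then
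\begin{equation}\label{kr}
z_{1k}^2<4c_k\Bigl(1-\frac{r^2}{(1+r)^2}\Bigr),\qquad r=(d_{k+1}/2)^{1/3}.
\end{equation}
The coefficient at $d_{k+1}^{2/3}$ is $2^{-2/3}=0.62\ldots$, whereas (\ref{mnt}) suggests $\alpha_1$. In \cite{k2} a weaker constant is described as unavoidable for bounds valid for all $k$. Lower bounds, and bounds for other intervals of orthogonality, were left open in \cite{k1}.

We will show that the constant need not be weakened and that (\ref{khyp}) can be dropped. For an increasing sequence $c_i$ put
$$
\ell_i=\log\frac{c_i}{c_{i-1}},\qquad m_i=\ell_i^{-1/3}\quad(i\ge2),\qquad m_1=0 .
$$
For real $\eps$ let $\alpha_j(\eps)$ be the $j$th min--max value, see (\ref{minmax}), of the Dirichlet problem
$$
-f''+V_\eps f=\lambda f,\qquad V_\eps(t)=\int_0^t(1+\eps s)^{-3}\,ds ,
$$
on the interval where $t>0$ and $1+\eps t>0$. Thus $\alpha_j(0)=\alpha_j$. By Lemma \ref{model} below, $\alpha_j(\eps)$ always lies between $\alpha_j$ and
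$$
\beta_j(\eps)=\frac{1-\exp(-2\eps\alpha_j-\eps^3/2)}{2\eps}.
$$
Our main result is the following.

\begin{theorem}\label{th1}
Let $c_1<c_2<\cdots$, let $k\ge2$, $m=m_{k+1}$, and let $\eta,\eps$ be any real numbers such that
\begin{equation}\label{slopes}
m+\eta n\le m_{k+1-n}\le m+\eps n,\qquad n=1,\dots,k .
\end{equation}
Put $M=m-2\min(\eps,0)$. Then for $1\le j\le k$
\begin{equation}\label{up}
\frac{z_{jk}}{(c_kc_{k+1})^{1/4}}<2-\frac{\alpha_j(\eps)}{M^2+\alpha_j(\eps)/2},
\end{equation}
and, provided $m+\eta>\sqrt{\alpha_j(\eta)/6}$,
\begin{equation}\label{low}
\frac{z_{jk}}{(c_kc_{k+1})^{1/4}}\ge2-\frac{\alpha_j(\eta)}{(m+\eta)^2-\alpha_j(\eta)/6}.
\end{equation}
For no $j$, $\eps$ or $\eta<0$ can $\alpha_j(\eps)$ be replaced by a larger constant, or $\alpha_j(\eta)$ by a smaller one.
\end{theorem}

Numbers $\eta<0$ and $\eps$ satisfying (\ref{slopes}) always exist, so monotonicity is the only hypothesis. Under Krasikov's condition we obtain the following.

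\begin{theorem}\label{th2}
Let $k\ge2$ and $0<d_{i+1}\le\varphi(d_i)$ for $2\le i\le k$, and put $\ell=\ell_{k+1}$. Then for $1\le j\le k/2$
\begin{equation}\label{new}
z_{jk}<\frac{2(c_kc_{k+1})^{1/4}}{1+\frac38\,\ell^{1/2}\bigl(1-\exp(-\frac43\alpha_j\ell^{1/6})\bigr)} .
\end{equation}
For given $k$, $c_k$ and $d_{k+1}$, each of these zeros attains its maximum when $d_{i+1}=\varphi(d_i)$ for all $2\le i\le k$.
\end{theorem}

As $d_{k+1}\to0$, (\ref{new}) reads $z_{jk}^2<4c_k\bigl(1-(\alpha_j+o(1))d_{k+1}^{2/3}\bigr)$, and by (\ref{mnt}) the constant $\alpha_j$ is exact. The improvement is not only asymptotic: (\ref{new}) is better than (\ref{kr}) whenever (\ref{kr}) is better than $z_{1k}^2<4c_{k-1}$ (Lemma \ref{better}). In \cite{k1}, (\ref{kr}) is deduced from a slightly sharper bound, a root of a cubic, with the same constant $2^{-2/3}$. That bound can be below (\ref{new}) when $d_{k+1}$ is not small. The optimal bound, for every $d_{k+1}$, is given by the last assertion of Theorem \ref{th2}.

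The method also applies to nonsymmetric polynomials.

\begin{theorem}\label{th3}
Let $a_i$ be nondecreasing and concave, and let $c_i$ be increasing with $c_{i+1}/c_i$ nonincreasing. Put $A=(c_kc_{k+1})^{1/4}$ and $\ell=\ell_{k+1}+(a_k-a_{k-1})/A$. Then for $k\ge2$ and $1\le j\le k$
$$
z_{jk}<a_k+\frac{2A}{1+\frac12\alpha_j\ell^{2/3}} .
$$
In particular, if $a_i\equiv0$, $c_i=c^2i^{2\delta}$ with $c,\delta>0$, and $\kappa=k+\frac12$, then
\begin{equation}\label{power}
z_{jk}<\frac{2c\kappa^\delta}{1+\frac12\alpha_j(2\delta/\kappa)^{2/3}},
\end{equation}
and for fixed $j$ the two sides of (\ref{power}) differ by $O(k^{\delta-4/3})$.
\end{theorem}

Next we determine exactly when the largest zeros follow the Airy zeros.

\begin{theorem}\label{th4}
Let $c_i$ be nondecreasing, with $c_i=0$ for $i\le0$, and let $\gamma_k>0$ and $\mu_k\to\infty$ be arbitrary sequences. Then
\begin{equation}\label{airy}
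z_{jk}=\sqrt{\gamma_k}\,\bigl(2-(\alpha_j+o(1))\mu_k^{-2}\bigr)\quad\text{for every fixed } j
\end{equation}
if and only if
\begin{equation}\label{lin}
c_{k-\lfloor t\mu_k\rfloor}=\gamma_k\bigl(1-(t+o(1))\mu_k^{-2}\bigr)\quad\text{for every fixed } t\ge0 .
\end{equation}
\end{theorem}

Taking $\gamma_k=c^2k^{2\delta}$ and $\mu_k=(k/2\delta)^{1/3}$, we see that for nondecreasing $c_k$ the hypothesis (\ref{mnthyp}) is also necessary for (\ref{mnt}) to hold for all $j$. We do not know whether $j=1$ alone forces it. Condition (\ref{lin}) holds with $\gamma_k=c_k$, $\mu_k=m_k$ whenever $m_k\to\infty$ and $m_{k+1}-m_k\to0$. Examples are $c_k=\exp(k^p)$ with $0<p<1$, and the bounded sequences $c_k=1-(k+1)^{-p}$ with $0<p<2$. The ``if'' part is close to the general limit theorem for tridiagonal matrices in \cite[\S5]{rrv}; what we regard as new is the converse.

\begin{theorem}\label{th5}
Let $a_i=bi^\sigma$ and $c_i=i^{2\delta}$, where $b\ge0$, $\delta>0$ and $0\le\sigma<\delta+1$. Then for every fixed $j$
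$$
z_{jk}=bk^\sigma+k^\delta\Bigl(2-(\alpha_j+o(1))\bigl(2\delta k^{-1}+b\sigma k^{\sigma-\delta-1}\bigr)^{2/3}\Bigr).
$$
\end{theorem}

For $j=1$, $\delta\ge1$ and a restricted range of $b$, an upper bound of this form with $2^{-4/3}$ in place of $\alpha_1$ was proved in \cite{k2}. It was conjectured there that the order of its second term is correct, and Theorem \ref{th5} confirms this.

Section 2 collects the comparison inequalities on which the proofs rest. Theorems \ref{th1}--\ref{th3} are proved in Section 3, and Theorems \ref{th4} and \ref{th5} in Section 4.

\section{Comparison inequalities}

The zeros of $p_k$ are the eigenvalues of the Jacobi matrix $J_k$. Numbering the coordinates backwards, we have
$$
\langle J_kv,v\rangle=\sum_{n=1}^ka_{k-n}v_n^2+2\sum_{n=1}^{k-1}\sqrt{c_{k-n}}\,v_nv_{n+1}.
$$
For a continuous function $V\ge0$ on $[0,T)$, $T\le\infty$, put
\begin{equation}\label{minmax}
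\lambda_j(V)=\inf_F\ \max_{0\ne f\in F}\frac{\int(f'^2+Vf^2)}{\int f^2},
\end{equation}
where $F$ runs over the $j$-dimensional spaces of Lipschitz functions with compact support in $[0,T)$ and $f(0)=0$. This quantity is nondecreasing in $V$ and nonincreasing in $T$. By definition $\alpha_j(\eps)=\lambda_j(V_\eps)$, and by scaling
\begin{equation}\label{scale}
\lambda_j(V)=\alpha_j(\eps)M^{-2}\qquad\text{for}\quad V(t)=\int_0^t(M+\eps s)^{-3}ds,\quad M>0 .
\end{equation}

\begin{lemma}\label{model}
We have $\beta_j(\eps)\le\alpha_j(\eps)\le\alpha_j$ for $\eps>0$, and $\alpha_j\le\alpha_j(\eps)\le\beta_j(\eps)$ for $\eps<0$. In particular, $\alpha_j(\eps)>0$, and $\alpha_j(\eps)=\alpha_j+O(\eps)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The comparison with $\alpha_j$ follows from the monotonicity of (\ref{minmax}). For the rest we use an exponential change of variable, as is customary for Bessel zeros (cf.\ \cite{heth}). Put $1+\eps t=e^{\eps y}$, $f(t)=e^{\eps y/2}g(y)$ and $\lambda=(1-e^{-2\eps\theta})/(2\eps)$. Then
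$$
\int\bigl(f'^2+(V_\eps-\lambda)f^2\bigr)dt=\int_0^\infty\Bigl(g'^2+\Bigl(\frac{\eps^2}4+\frac{e^{2\eps(y-\theta)}-1}{2\eps}\Bigr)g^2\Bigr)dy .
$$
The last fraction is at least $y-\theta$ if $\eps>0$, and at most $y-\theta$ if $\eps<0$. Put $\theta_0=\alpha_j+\eps^2/4$. The form $\int(g'^2+(y-\theta+\eps^2/4)g^2)$ is negative definite on some admissible $j$-dimensional space exactly when $\theta>\theta_0$. Hence $\alpha_j(\eps)\ge\lambda$ for $\eps>0$, $\theta=\theta_0$, and $\alpha_j(\eps)<\lambda$ for $\eps<0$, $\theta>\theta_0$. Since $\lambda=\beta_j(\eps)$ at $\theta=\theta_0$, the claim follows.
\end{proof}

\begin{remark}
The equation $-f''+V_\eps f=\lambda f$ reduces to Bessel's equation of order $\nu$, where $\nu^2=\frac14-\frac1{2\eps^3}$. For $\eps<0$ this gives $\alpha_j(\eps)=\frac1{2\eps}+\eps^2\xi^2$, with $\xi$ the $j$th positive zero of the Bessel function of order $\nu>0$. For $0<\eps<2^{1/3}$ it gives $\alpha_j(\eps)=\frac1{2\eps}-\eps^2\xi^2$, with $\xi$ the $j$th largest positive zero of $K_\nu$. We will not use these formulas.
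\end{remark}

In the next two lemmas we pass between vectors and functions by linear interpolation and by averaging. Both devices are classical in the theory of finite differences, see \cite{wein} and the references there. Put $\Lambda_n(t)=\max(1-|t-n|,0)$ and $\overline V_n=\int V\Lambda_n$ for $n\ge1$. In Lemma \ref{upper} the $a_i$ are arbitrary.

\begin{lemma}\label{upper}
Let $V\ge0$ be continuous on $[0,T)$, $T>k+1$, let $\lambda=\lambda_j(V)>0$ and $X=4/(2+\lambda)$. Suppose that $A>0$ and real $x,G_1,\dots,G_k$ satisfy
\begin{align*}
c_{k-n}&=A^2e^{-(G_n+G_{n+1})/2}, && 1\le n<k,\\
(x-a_{k-n})e^{G_n/2}&\ge AX(1+\overline V_n/2), && 1\le n\le k .
\end{align*}
Then $z_{jk}<x$.
\end{lemma}

\begin{proof}
Put $v_n=e^{G_n/4}w_n$, $f=\sum_{n=1}^kw_n\Lambda_n$ and $E=\int f'^2$. Direct integration and the inequality $f^2\le\sum w_n^2\Lambda_n$ give
$$
2\sum w_nw_{n+1}=2\sum w_n^2-E,\quad \sum w_n^2=\int f^2+\frac E6,\quad \sum\overline V_nw_n^2\ge\int Vf^2 .
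$$
Since $2/X=1+\lambda/2$, we get
\begin{align*}
\frac2{AX}\langle(x-J_k)v,v\rangle&\ge\sum(2+\overline V_n)w_n^2-\Bigl(1+\frac\lambda2\Bigr)\Bigl(2\sum w_n^2-E\Bigr)\\
&\ge\int\bigl(f'^2+(V-\lambda)f^2\bigr)+\frac{\lambda E}3 .
\end{align*}
By (\ref{minmax}), every $j$-dimensional space of vectors contains some $v\ne0$ for which the last integral is nonnegative. For this $v$ the left hand side is positive. It remains to take the space spanned by the eigenvectors of $z_{1k},\dots,z_{jk}$.
\end{proof}

For increasing $c_i$ we write from now on
$$
A=(c_kc_{k+1})^{1/4},\qquad S_n=\ell_{k+1}+2\sum_{i=1}^n\ell_{k+1-i},
$$
so that $c_{k-n}=A^2e^{-S_n/2}$ for $0\le n\le k-1$.

\begin{lemma}\label{lower}
Let $c_i$ be increasing. Let $U$ be the continuous function on $[0,k-1]$ with $U(0)=0$ and $U'=\frac12(\ell_{k+1-n}+\ell_{k-n})$ on $(n,n+1)$. If $\lambda=\lambda_j(U)<6$, then
$$
z_{jk}\ge A\Bigl(2-\frac{\lambda}{1-\lambda/6}\Bigr).
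$$
\end{lemma}

\begin{proof}
Let $f$ be admissible in (\ref{minmax}) with $T=k-1$. Put $v_0=0$ and $v_n=\int f\Lambda_n$ for $n\ge1$; then $v_k=0$. We have
$$
\langle J_kv,v\rangle=\sum_{n=1}^{k-1}\bigl(\sqrt{c_{k-n+1}}+\sqrt{c_{k-n}}\bigr)v_n^2-\sum_{n=0}^{k-1}\sqrt{c_{k-n}}\,(v_{n+1}-v_n)^2 .
$$
Using $A(1-S_n/4)\le\sqrt{c_{k-n}}\le A$ and $U(n)=(S_{n-1}+S_n)/4$, we obtain
$$
2\sum v_n^2-A^{-1}\langle J_kv,v\rangle\le\sum(v_{n+1}-v_n)^2+\sum U(n)v_n^2 .
$$
The second sum on the right is at most $\int Uf^2$, because $v_n^2\le\int f^2\Lambda_n$. For the first, extend $f$ to an odd function. Then $g=f*\Lambda_0$ is odd, $g(n)=v_n$ for $n\ge0$, and the sum is at most $\int_0^\infty g'^2\le\int_0^\infty f'^2$.

Next, the mean minimizes the quadratic deviation, and $f(0)=0$. Therefore, with integrals over $[0,\infty)$,
$$
\int f^2-\sum v_n^2\le\sum_{n\ge0}\int(f-f(n))^2\Lambda_n\le\frac16\int f'^2 .
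$$
Indeed, at $t=n+s$, $0<s<1$, the total integrand in the middle is
$$
(1-s)(f(t)-f(n))^2+s(f(t)-f(n+1))^2\le s(1-s)\int_n^{n+1}f'^2 .
$$
Now let $\lambda<\lambda'<6$, and choose $F$ on which the quotient in (\ref{minmax}) is at most $\lambda'$. On $F$ we have $\sum v_n^2\ge(1-\lambda'/6)\int f^2$. So the vectors $v$ form a $j$-dimensional space, and on it $\langle J_kv,v\rangle\ge A\bigl(2-\lambda'/(1-\lambda'/6)\bigr)\sum v_n^2$. Let $\lambda'\to\lambda$.
\end{proof}

For $j>1$ the zero $z_{jk}$ is not monotone in each $c_i$ separately. The following lemma serves instead.

\begin{lemma}\label{split}
$(i)$ If $R_1,\dots,R_{k-1}$ is a sum of nonnegative monotone sequences, then $R_n=H_n+H_{n+1}$ with $H_1,\dots,H_k\ge0$.

$(ii)$ If $c_i^*/c_i$, $1\le i<k$, is monotone and at least $1$, then the corresponding zeros satisfy $z_{jk}\le z_{jk}^*$ for $j\le k/2$.
\end{lemma}

\begin{proof}
$(i)$ By additivity and reversal of the order we may assume that $R_n$ is nondecreasing. Put $H_1=0$ and $H_{n+1}=R_n-H_n$. By induction $0\le H_{n+1}\le R_n$.

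$(ii)$ Apply $(i)$ to $R_n=\log(c^*_{k-n}/c_{k-n})$. Then $J_k=DJ_k^*D$, where $D=\operatorname{diag}(e^{-H_n/2})$ is an invertible contraction. As $z_{jk}>0$, the claim follows from the min--max principle.
\end{proof}

The last two lemmas are needed only for the converse in Theorem \ref{th4}. We put $z_{jl}=-\infty$ for $j>l$.

\begin{lemma}\label{block}
Let $c_i$ be nondecreasing, $l=k-h\ge1$ and $1\le i<h/2$. Then $z_{ik}\ge2\sqrt{c_l}\cos\frac{i\pi}h$, and for $1\le j\le k-i$
\begin{equation}\label{sturm}
\min\Bigl\{z_{jl},\,2\sqrt{c_l}\cos\frac{i\pi}h\Bigr\}\le z_{i+j,k}\le\max\Bigl\{z_{jl},\,2\sqrt{c_k}\cos\frac{i\pi}h\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Deleting one row and the corresponding column of $J_k$ leaves $J_l\oplus B$, where $B$ has order $h-1$ and off-diagonal entries $\sqrt{c_{l+2}},\dots,\sqrt{c_{k-1}}$. Comparing with constant coefficients by Lemma \ref{split}$(ii)$, we see that the $i$th largest eigenvalue of $B$ lies between $2\sqrt{c_l}\cos\frac{i\pi}h$ and $2\sqrt{c_k}\cos\frac{i\pi}h$. Thus $J_l\oplus B$ has at least $i+j$ eigenvalues not below the minimum in (\ref{sturm}), and at most $i+j-2$ above the maximum. All the claims follow by Cauchy interlacing.
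\end{proof}

\begin{lemma}\label{gap}
If $c_i$ is nondecreasing and $k\ge2$, then $z_{1k}-z_{2k}\ge z_{1k}/(2k^2)$.
\end{lemma}

\begin{proof}
Let $x=z_{1k}$, and let $v_0,\dots,v_{k-1}>0$ be its eigenvector, here numbered forwards. Put $s_i=\sqrt{c_i}\,v_{i-1}v_i$ and $s_0=s_k=0$, so that $xv_i^2=s_i+s_{i+1}$. The numbers $g_i=s_i/(s_i+s_{i+1})$ satisfy $g_0=0$ and $g_i(1-g_{i-1})=c_i/x^2$; they are the parameters of a chain sequence \cite{chih}. By induction they are nondecreasing. Hence $s_i$ is unimodal, with a maximum at some index $q$.

Write the second eigenvector as $(u_iv_i)$. Then $\sum u_iv_i^2=0$ and
$$
(z_{1k}-z_{2k})\sum u_i^2v_i^2=\sum_{n=1}^{k-1}s_n(u_n-u_{n-1})^2=:E .
$$
If $\min(i,q)<n\le\max(i,q)$, then $s_n\ge\max(s_i,s_{i+1})\ge xv_i^2/2$ by unimodality. The Cauchy--Schwarz inequality therefore gives $v_i^2(u_i-u_q)^2\le2kE/x$. Consequently $\sum u_i^2v_i^2\le\sum v_i^2(u_i-u_q)^2\le2k^2E/x$.
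\end{proof}

\section{Extreme zeros}

\begin{proof}[Proof of Theorem \ref{th1}]
\emph{The upper bound.} Put $\psi(t)=(M+\eps t)^{-3}$ and $V(t)=\int_0^t\psi$. We claim that there are numbers $G_n\ge\overline V_n$ with $G_n+G_{n+1}=S_n$ for $1\le n<k$. Given this, Lemma \ref{upper} applies with $x=AX$, and (\ref{up}) follows from (\ref{scale}).

Let $\eps\ge0$. Then $\psi$ is convex and nonincreasing, and $\ell_{k+1-n}\ge\psi(n)$ for $0\le n<k$. Put $S_n^*=\psi(0)+2\sum_{i=1}^n\psi(i)$. The sequence $S_n-S_n^*$ is nonnegative and nondecreasing. The sequence $R_n=S_n^*-V(n)-V(n+1)$ is nonnegative, since the trapezoidal rule gives
$$
V(n)+V(n+1)\le S_n^*+\tfrac12\bigl(\psi(n+1)-\psi(n)\bigr).
$$
It is nonincreasing, since $R_n-R_{n-1}=2\psi(n)-\int_{n-1}^{n+1}\psi\le0$. By Lemma \ref{split}$(i)$, $S_n-V(n)-V(n+1)=H_n+H_{n+1}$ with $H_n\ge0$. Take $G_n=V(n)+H_n$, and note that $V(n)\ge\overline V_n$ because $V$ is concave.

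Let $\eps<0$. By (\ref{slopes}) with $n=k$, we have $m+\eps k\ge0$. So $\psi$ is defined and increasing on $[0,k+2)$, and $\ell_{k+1-n}\ge\psi(n+2)$ for $0\le n<k$. With $\overline V_0=0$, the monotonicity of $\psi$ gives $\overline V_1\le\psi(2)$ and $\overline V_{n+1}-\overline V_{n-1}\le2\psi(n+2)$ for $1\le n<k$. Hence $S_n-\overline V_n-\overline V_{n+1}$ is nonnegative and nondecreasing, and Lemma \ref{split}$(i)$ again proves the claim.

\emph{The lower bound.} By (\ref{slopes}) with $n=k$, we have $\eta<0$ and $T=(m+\eta)/|\eta|\le k-1$. For non-integer $t\in(0,T)$, (\ref{slopes}) gives $U'(t)\le(m+\eta+\eta t)^{-3}$. Hence $\lambda_j(U)\le\alpha_j(\eta)(m+\eta)^{-2}$ by (\ref{scale}), and Lemma \ref{lower} yields (\ref{low}).

\emph{Sharpness.} Fix $j$ and $\eps$. If $\eps<0$, take $m_i=|\eps|(i-1)$. Then (\ref{slopes}) holds with $\eta=\eps$, and as $k\to\infty$ both bounds equal $2-\alpha_j(\eps)m^{-2}+O(m^{-3})$. So neither constant can be improved.

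If $\eps\ge0$, take $m_{k+1-n}=m+\eps n$ for $0\le n<k$. Then $U(n)$ is the trapezoidal sum for $V(n)$, and its error is at most $|\psi'(0)|/8=\frac38\eps m^{-4}$. As $V$ is concave, $U\le V+\frac38\eps m^{-4}$ on $[0,k-1]$. Therefore
$$
\limsup_{k\to\infty}\lambda_j(U)\le\alpha_j(\eps)m^{-2}+\tfrac38\eps m^{-4}.
$$
By Lemma \ref{lower}, if $m$ is large and $k$ is large enough in terms of $m$, the two sides of (\ref{up}) differ by $O(m^{-4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The function $\varphi(d)=d+(2d^{3/2}+d^2)/(1+d)$ is increasing and maps $(0,\infty)$ onto itself. Define $c_i^*$ by $c_k^*=c_k$, $d^*_{k+1}=d_{k+1}$ and $d_i^*=\varphi^{-1}(d_{i+1}^*)$. By downward induction $d_i\ge d_i^*$. So $c_i^*/c_i$ is at least $1$ and nonincreasing, and the last assertion follows from Lemma \ref{split}$(ii)$.

To prove (\ref{new}), put $u_i=\ell_i^{-1/2}$. We claim that
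\begin{equation}\label{lip}
u_i\le\max(\sqrt5,\,u_{i+1}+1),\qquad2\le i\le k .
\end{equation}
Let $w=d_i^{-1/2}$. If $w\ge2$, then
$$
\frac1{d_{i+1}}\ge\frac{w^4+w^2}{w^2+2w+2}\ge\frac{w^4+4}{w^2+2w+2}=w^2-2w+2 .
$$
Suppose that $u_i>\sqrt5$. If $d=e^\ell-1$, then $1/d\le1/\ell\le1/d+1$. Hence $w\ge2$ and $u_{i+1}^2\ge(w^2+1)-2w+1\ge(u_i-1)^2$. If $d=1-e^{-\ell}$, then $1/d-1\le1/\ell\le1/d$. Hence $w\ge u_i$ and $u_{i+1}^2\ge(w-1)^2\ge(u_i-1)^2$. This proves (\ref{lip}) for both definitions of $d_i$.

Let $\ell\le0.65$, so that $u_{k+1}>\sqrt5-1$. By (\ref{lip}) and concavity, for $n<k$,
$$
m_{k+1-n}\le(u_{k+1}+n)^{2/3}\le m+\tfrac23\ell^{1/6}n .
$$
Thus (\ref{up}) holds with $\eps=\frac23\ell^{1/6}$. Its right hand side equals $2/\bigl(1+\frac12\alpha_j(\eps)\ell^{2/3}\bigr)$, and $\alpha_j(\eps)\ge(1-e^{-2\eps\alpha_j})/(2\eps)$ by Lemma \ref{model}. This gives (\ref{new}).

Let $\ell>0.65$. Since $\varphi(0.3)<e^{0.65}-1$ and $\varphi(0.24)<1-e^{-0.65}$, we have $c_k>1.3c_{k-1}$ for either definition. Hence
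$$
A>1.14\,(1+\ell/4)\sqrt{c_{k-1}}>\bigl(1+\tfrac38\ell^{1/2}\bigr)\sqrt{c_{k-1}},
$$
and (\ref{new}) follows from $z_{1k}<2\sqrt{c_{k-1}}$.
\end{proof}

\begin{lemma}\label{better}
Assume the conditions of Theorem \ref{th2}. If $\ell\le1/4$, then (\ref{new}) with $j=1$ is stronger than (\ref{kr}). If $\ell>1/4$, then $z_{1k}^2<4c_{k-1}$ is stronger than (\ref{kr}).
\end{lemma}

\begin{proof}
The right hand side of (\ref{kr}) is $4c_k/\bigl(1+\frac{r^2}{1+2r}\bigr)$. Let $\ell\le1/4$ and $y=\ell^{1/3}<0.63$. Then $d_{k+1}\le1.137\ell$ and $r\le0.83y$, so this bound is at least $4c_k\exp\bigl(-0.69y^2/(1+1.66y)\bigr)$. The function $(1-e^{-s})/s$ is decreasing, and evaluation at $\ell=1/4$ shows that the denominator in (\ref{new}) is at least $1+0.43y^2$. Using $\log(1+s)\ge2s/(2+s)$, we see that the square of the right hand side of (\ref{new}) is at most $4c_k\exp\bigl(-y^2(0.79-y/2)\bigr)$. It remains to note that $(0.79-y/2)(1+1.66y)\ge0.79$.

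Let $\ell>1/4$. For the first definition of $d_i$ we have $r>1/2$ and need $d_k>r^2/(1+2r)$. For the second we have $r>0.47$ and need $d_k>r^2/(1+r)^2$. The ratio $\varphi(d)/d=2+(2\sqrt d-1)/(1+d)$ is at most $2$ for $d\le1/4$, and is always at most $3$. Hence $d_k\ge\min(r^3,1/4)$ and $d_k\ge2r^3/3$. The former inequality suffices for $r\le0.8$, and the latter for $r>0.8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The sequence $c_i$ satisfies the right hand inequality of (\ref{slopes}) with $\eps=0$. So the proof of Theorem \ref{th1} provides numbers $G_n\ge n\ell_{k+1}$ with $G_n+G_{n+1}=S_n$. Take $V(t)=\ell t$, for which $\overline V_n=\ell n$ and $\lambda_j(V)=\alpha_j\ell^{2/3}$, and let $x=a_k+AX$. By concavity $a_k-a_{k-n}\ge n(a_k-a_{k-1})$. As $X<2$,
$$
(x-a_{k-n})e^{G_n/2}\ge AX\Bigl(1+\frac{n(a_k-a_{k-1})}{2A}\Bigr)\Bigl(1+\frac{n\ell_{k+1}}2\Bigr)\ge AX\Bigl(1+\frac{\ell n}2\Bigr),
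$$
and Lemma \ref{upper} gives the first bound.

For $c_i=c^2i^{2\delta}$ we have $A<c\kappa^\delta$ and $\ell_{k+1}>2\delta/\kappa$, both with relative error $O(k^{-2})$. This proves (\ref{power}). Moreover, $m_i/(i-1)$ is decreasing, so we may take $\eta=-m/k=O(k^{-2/3})$ in (\ref{slopes}). By Lemma \ref{model}, the right hand side of (\ref{low}) is then $2-\alpha_j(2\delta/\kappa)^{2/3}+O(k^{-4/3})$.
\end{proof}

For example, take the Hermite polynomials, $c_i=i/2$, and $k=100$. Theorem \ref{th1} with $\eps=0$, $\eta=-m/k$ and Lemma \ref{model} give $13.28<z_{1k}<13.46$. The true value is $13.40\ldots$, and the bound (\ref{kr}) is $13.99\ldots$.

\section{The Airy asymptotics and its converse}

\begin{proof}[Proof that (\ref{lin}) implies (\ref{airy})]
In this part $c_1,\dots,c_k$ may depend on $k$. Write $\mu=\mu_k$, fix $\eps,L>0$, and put $N=\lfloor L\mu\rfloor$. By (\ref{lin}), $N<k$ for large $k$. Define $c_i^*$ by $c_k^*=c_k$ and
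$$
\ell^*_{k+1-n}=\begin{cases}\mu^{-3},&0\le n\le N,\\ \ell_{k+1-n}+(\mu+\eps n)^{-3},&N<n<k.\end{cases}
$$
By monotonicity, (\ref{lin}) is uniform in $t\in[0,L]$, so $\log(c^*_{k-n}/c_{k-n})=o(\mu^{-2})$ for $n\le N$. Also $\sum_{n>N}(\mu+\eps n)^{-3}\le1/(2\eps^3N^2)$. Hence, with $\rho=1/(2\eps^3L^2)$,
$$
|z_{jk}-z_{jk}^*|\le2\max_{i<k}\bigl|\sqrt{c_i}-\sqrt{c_i^*}\bigr|\le\sqrt{\gamma_k}\,(\rho+o(1))\mu^{-2}.
$$
The sequence $c_i^*$ satisfies (\ref{slopes}) with $m=\mu$, the given $\eps$, and $\eta=-1/L$. Moreover, $(c_k^*c_{k+1}^*)^{1/4}=\sqrt{\gamma_k}\,(1+o(\mu^{-2}))$. By Theorem \ref{th1}, all limit points of $\mu^2(2-z_{jk}/\sqrt{\gamma_k})$ lie in $[\alpha_j(\eps)-\rho,\ \alpha_j(-1/L)+\rho]$. Let $L\to\infty$ and then $\eps\to0$.
\end{proof}

For the converse we read off the coefficients from the spacing of the nodes of a rapidly oscillating solution. This idea comes from inverse nodal problems \cite{mcl}.

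\begin{proof}[Proof that (\ref{airy}) implies (\ref{lin})]
Put $\Phi_k(x)=\mu_k^2\log(4\gamma_k/x^2)$ for $x>0$. This function is decreasing, and (\ref{airy}) says that $\Phi_k(z_{jk})\to\alpha_j$. Let $e_k=\Phi_k(2\sqrt{c_k})$ and $\Delta_j=\alpha_{j+1}-\alpha_j$. Sturm's comparison theorem for the Airy equation gives
\begin{equation}\label{spacing}
\alpha_j\le\pi^2/\Delta_j^2\le\alpha_{j+1}.
\end{equation}

\emph{Step 1. There are $K,\tau>0$ such that, for large $k$, we have $|e_k|\le K$, and $\mu_k\le K\mu_l$ whenever $k\le l\le k+\tau\mu_k$.}

Suppose that $l\ge k$ and $z_{4l}\le z_{1k}$. Since $z_{5l}\ge z_{5k}$, we have $z_{4l}/z_{5l}\le z_{1k}/z_{5k}$. By (\ref{airy}) this gives $\mu_k=O(\mu_l)$, and hence
\begin{equation}\label{close}
z_{1k}/z_{1l}\ge z_{4l}/z_{1l}=1-O(\mu_k^{-2}),
\end{equation}
with absolute implied constants.

Let $k+h$ be the least index, if there is one, with $z_{3,k+h}>z_{1k}$. By interlacing, $z_{4l}\le z_{1k}$ for $k\le l\le k+h$. Delete a row and a column of $J_{k+h}$ to obtain $J_k\oplus B$, as in Lemma \ref{block}. This matrix has two eigenvalues in $(z_{1k},z_{1,k+h}]$, and they must belong to $B$. Lemma \ref{gap} applied to $B$, together with (\ref{close}), gives $1/(2h^2)=O(\mu_k^{-2})$. Thus $h>\tau\mu_k$ for an absolute $\tau>0$.

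So $z_{3l}\le z_{1k}$, and therefore $\mu_k=O(\mu_l)$, for $k\le l\le k+\tau\mu_k$. Finally, with $h_0=\lfloor\tau\mu_k\rfloor$, Lemma \ref{block} gives
$$
2\sqrt{c_k}\cos(3\pi/h_0)\le z_{3,k+h_0}\le z_{1k}<2\sqrt{c_k},
$$
so $e_k$ is bounded.

\emph{Step 2. For $l=k-h$ write $\Phi_k=P+Q\Phi_l$, where $P=\mu_k^2\log(\gamma_k/\gamma_l)$ and $Q=\mu_k^2/\mu_l^2$. If $0\le h=O(\mu_k)$, then $l\to\infty$ and}
\begin{equation}\label{PQ}
P=h/\mu_k+o(1),\qquad Q=1+o(1).
\end{equation}

First fix $t>0$ and let $h=\min(\lfloor t\mu_k\rfloor,k-1)$. For $s>0$ put $i=\lfloor s\sqrt{\alpha_j}/\pi\rfloor$. By (\ref{spacing}), $\alpha_{i+j}-\alpha_j\to s$ as $j\to\infty$.

Let $s>t$, and let $j$ be so large that $(i\pi/t)^2-K>\alpha_{i+j}$. Since $-2\log\cos\theta\ge\theta^2$, we have $2\sqrt{c_k}\cos(i\pi/h)<z_{i+j,k}$ for large $k$. So (\ref{sturm}) gives $z_{i+j,k}\le z_{jl}\le z_{jk}$. In particular $l\ge j$. As $j$ can be arbitrarily large, $l\to\infty$, and eventually $h=\lfloor t\mu_k\rfloor$. Applying $\Phi_k$, we get
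$$
\alpha_j+o(1)\le P+Q(\alpha_j+o(1))\le\alpha_{i+j}+o(1).
$$
Two values of $j$ show that $P$ and $Q$ are bounded. Letting $j\to\infty$ and then $s\downarrow t$, we see that $Q\to1$ and that all limit points of $P$ lie in $[0,t]$.

Now let $s<t$, and let $j$ be so large that $t+K+(i\pi/t)^2<\alpha_{i+j}$. Then $2\sqrt{c_l}\cos(i\pi/h)>z_{i+j,k}$ for large $k$, and (\ref{sturm}) gives $z_{jl}\le z_{i+j,k}$. Hence $\liminf P\ge\alpha_{i+j}-\alpha_j$. Letting $j\to\infty$ and then $s\uparrow t$, we obtain $P\to t$.

We have shown that $\Phi_k(z_{j,k-h})=\alpha_j+h/\mu_k+o(1)$ for $h=\lfloor t\mu_k\rfloor$ and all fixed $t\ge0$ and $j$. The left hand side is monotone in $h$, so this holds uniformly for $h=O(\mu_k)$. Taking $j=1,2$ gives (\ref{PQ}).

\emph{Step 3. We have $e_k\to0$.}

Fix $j$ with $\Delta_j<\tau$. Let $t>\Delta_j$ and $h=\lfloor t\mu_k\rfloor$. By (\ref{PQ}), $z_{j,k-h}<z_{j+1,k}$ for large $k$. So (\ref{sturm}) with $i=1$ gives $z_{j+1,k}\le2\sqrt{c_k}\cos(\pi/h)$, that is $e_k+\pi^2/t^2\le\alpha_{j+1}+o(1)$. Letting $t\downarrow\Delta_j$ and using (\ref{spacing}), we get $\limsup e_k\le\Delta_j$.

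Let $0<t<\Delta_j$, and for $l\to\infty$ put $h=\lfloor t\mu_l\rfloor$, $k=l+h$. By Step 1, $h=O(\mu_k)$, so $Q\to1$ and $P\to t$. Hence $z_{jl}>z_{j+1,k}$ for large $l$, and (\ref{sturm}) gives $2\sqrt{c_l}\cos(\pi/h)\le z_{j+1,k}$. This means that $t+e_l+\pi^2/t^2\ge\alpha_{j+1}+o(1)$. Letting $t\uparrow\Delta_j$, we get $\liminf e_l\ge-\Delta_j$. Since $\Delta_j\to0$, Step 3 is proved.

Finally, for $h=\lfloor t\mu_k\rfloor$ we have $\Phi_k(2\sqrt{c_{k-h}})=P+Qe_{k-h}\to t$, which is (\ref{lin}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th5}]
Put $\mu=(2\delta k^{-1}+b\sigma k^{\sigma-\delta-1})^{-1/3}$. Then $\mu\to\infty$ and $\mu=O(k^{1/3})$. Fix $\theta\ne\alpha_j$ and let $x=a_k+k^\delta(2-\theta\mu^{-2})$. As in the method of chain sequences \cite{ismail}, consider, for large $k$, the symmetric recurrence with the nondecreasing coefficients
$$
\tilde c_i=\frac{c_i}{(x-a_{i-1})(x-a_i)},\qquad1\le i\le k .
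$$
The matrices $x-J_k$ and $1-\tilde J_k$ are congruent through the diagonal matrix with entries $\sqrt{x-a_i}$. So $z_{jk}>x$ if and only if $\tilde z_{jk}>1$. For $n=\lfloor t\mu\rfloor$, Taylor's formula gives
$$
4\tilde c_{k-n}=1+\theta\mu^{-2}-n\bigl(2\delta k^{-1}+b\sigma k^{\sigma-\delta-1}\bigr)+o(\mu^{-2})=1+(\theta-t+o(1))\mu^{-2}.
$$
This is (\ref{lin}) with $4\gamma_k=1+\theta\mu^{-2}$. The first proof of this section allows the coefficients to depend on $k$, and it yields $\tilde z_{jk}=1+\frac12(\theta-\alpha_j+o(1))\mu^{-2}$. Thus, for large $k$, we have $z_{jk}>x$ if $\theta>\alpha_j$ and $z_{jk}\le x$ if $\theta<\alpha_j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{chen}
Y.\,Chen, M.E.H.\,Ismail, {\em Asymptotics of the largest zeros of some orthogonal polynomials}, J. Phys. A 31 (1998), 5525--5544.

\bibitem{chih}
T.S.\,Chihara, {\em An Introduction to Orthogonal Polynomials}, Gordon and Breach, New York, 1978.

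\bibitem{freud}
G.\,Freud, {\em On the greatest zero of an orthogonal polynomial}, J. Approx. Theory 46 (1986), 16--24.

\bibitem{heth}
H.W.\,Hethcote, {\em Bounds for zeros of some special functions}, Proc. Amer. Math. Soc. 25 (1970), 72--74.

\bibitem{ismail}
M.E.H.\,Ismail, X.\,Li, {\em Bounds on the extreme zeros of orthogonal polynomials}, Proc. Amer. Math. Soc. 115 (1992), 131--140.

\bibitem{k1}
I.\,Krasikov, {\em Tur\'an inequalities and zeros of orthogonal polynomials}, Methods Appl. Anal. 12 (2005), 75--88. We refer to the version arXiv:math/0401299.

\bibitem{k2}
I.\,Krasikov, {\em Tur\'an inequalities for three term recurrences with monotonic coefficients}, J. Approx. Theory 163 (2011); arXiv:1101.3204.

\bibitem{leven}
V.I.\,Levenshtein, {\em Universal bounds for codes and designs}, in: Handbook of Coding Theory, Vol. 1, North-Holland, 1998, 499--648.

\bibitem{mnt1}
A.\,M\'at\'e, P.\,Nevai, V.\,Totik, {\em Asymptotics for the greatest zeros of orthogonal polynomials}, SIAM J. Math. Anal. 17 (1986), 745--751.

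\bibitem{mnt2}
A.\,M\'at\'e, P.\,Nevai, V.\,Totik, {\em Asymptotics for the zeros of orthogonal polynomials associated with infinite intervals}, J. London Math. Soc. 33 (1986), 303--310.

\bibitem{mcl}
J.R.\,McLaughlin, {\em Inverse spectral theory using nodal points as data -- a uniqueness result}, J. Differential Equations 73 (1988), 354--362.

\bibitem{rrv}
J.A.\,Ram\'{\i}rez, B.\,Rider, B.\,Vir\'ag, {\em Beta ensembles, stochastic Airy spectrum, and a diffusion}, J. Amer. Math. Soc. 24 (2011), 919--944.

\bibitem{szego}
G.\,Szeg\H{o}, {\em Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, RI, 1975.

\bibitem{wein}
H.F.\,Weinberger, {\em Lower bounds for higher eigenvalues by finite difference methods}, Pacific J. Math. 8 (1958), 339--368.

\end{thebibliography}
\end{document}
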